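\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\CC{{\mathbb C}}\def\Z{{\mathbb Z}}\def\k{{\Bbbk}}
\def\A{{\mathcal A}}\def\L{{\mathcal L}}\def\O{{\mathcal O}}
\def\S{{\mathcal S}}\def\R{{\mathcal R}}\def\ZZ{{\mathcal Z}}
\def\F{{\mathcal F}}\def\G{{\mathcal G}}\def\H{{\mathcal H}}
\def\sB{{\mathsf B}}\def\sR{{\mathsf R}}\def\sQ{{\mathsf Q}}
\def\g{{\mathfrak g}}\def\p{{\mathfrak p}}\def\m{{\mathfrak m}}
\def\cEnd{{\mathcal E}nd\,}\def\cHom{{\mathcal H}om}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
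\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Goldie ranks and symplectic singularities]{Goldie ranks and Goldie fields of quantised symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a filtered quantisation of a conical symplectic singularity, for instance a central reduction of a finite $W$-algebra, and let $J$ be a primitive ideal of $\A$. The ideal $J$ determines a finite cover $U$ of a symplectic leaf and an Azumaya algebra on $U$. The degree $n$ of this algebra is the dimension of the simple modules which $J$ defines on the transverse slice. We prove that the Goldie rank of $J$ equals $n$ if and only if the Azumaya algebra splits, and that the Goldie field is then the skew field of a filtered quantisation of $\CC[U]$. No group action, symplectic resolution or integrality condition is assumed. The main step is a purity theorem for noncommutative deformations of a punctured Kleinian singularity.
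\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}
Let $\g$ be a complex semisimple Lie algebra. Every primitive ideal $J$ of $U(\g)$ arises from a finite dimensional simple module $V$ over a finite $W$-algebra $U(\g,e)$; see \cite[Sect.~4]{P1} and \cite{Lo1}. When $\dim V=1$ the ideal $J$ is completely prime, which is one of the reasons for Premet's study of the commutative quotients of $U(\g,e)$ in \cite{P1}. There is a more general question behind this. The ring of fractions of $U(\g)/J$ is a matrix algebra over a skew field, the {\it Goldie field} of $J$, and the size of the matrices is the {\it Goldie rank} $\rk J$. How are these two invariants related to $V$?

Losev proved that $\rk J\le\dim V$; see \cite{Lo1}. Premet showed in \cite{P2} that $\rk J$ divides $\dim V$, that equality holds in type A, and that it fails in general. In \cite{Lo3} equality is obtained for integral central characters, with one orbit in type ${\rm E}_8$ left open. Losev and Panin \cite{LP} found the reason for the failure. They attached to $J$ an Azumaya algebra of degree $\dim V$, proved that $\rk J\le \dim V/d_V$, where $d_V$ is its index, and conjectured equality, at least for $\g$ classical. The difficult direction is the lower bound on $\rk J$, and the cases just mentioned depend on special features of $U(\g)$.

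\subsection{}
We study the question in the following generality. Let $X$ be a conical symplectic singularity. Thus $X$ is an affine variety with symplectic singularities, $A=\CC[X]$ is positively graded, and the Poisson bracket has degree $-d<0$. Let $\A$ be a filtered quantisation of $A$. Examples are the central reductions of enveloping algebras and of finite $W$-algebras, and all spherical symplectic reflection algebras with $t=1$.

Let $J$ be a primitive ideal of $\A$. Its associated variety is the closure of a symplectic leaf $\L$. In Section~2 we attach to $J$ a connected finite \'etale cover $U\to\L$ and an Azumaya algebra $\ZZ$ on $U$. The degree $n$ of $\ZZ$ is the common dimension of the simple modules of the slice algebra of $\L$ which are defined by $J$; for $U(\g)$ it is $\dim V$. Put $Y:=\Spec\CC[U]$.

\begin{theorem}\label{A}
For every $X$, $\A$ and $J$ as above the following hold.
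\begin{itemize}
\item[(i)] The product $\rk J\cdot\ind\ZZ$ divides $n$.
\item[(ii)] $\rk J=n$ if and only if $\ZZ$ splits.
\item[(iii)] If $\ZZ$ splits, then there are a filtered quantisation $\A_Y$ of $Y$ and an $(\A/J,\A_Y)$-bimodule, finitely generated on each side, which induces an isomorphism
$$\Frac(\A/J)\,\cong\,\Mat_n(\Frac\A_Y).$$
\end{itemize}
\end{theorem}

Part (i) is a straightforward extension of the results of \cite{P2} and \cite{LP}. The new assertions are the implication ``$\ZZ$ splits $\Rightarrow\rk J=n$'' and part (iii). For $U(\g)$ they contain the case $d_V=1$ of the Losev--Panin conjecture; see Remark~\ref{indep}. Part (iii) is a quantum counterpart of Kaledin's theorem that the normalisation of the closure of a leaf is again a symplectic variety.

\begin{corollary}\label{B}
Suppose that $U$ has trivial Brauer group, for example that $H_2(U,\Z)=0$. Then $\rk J=n$. In particular, $J$ is completely prime if and only if it comes from the commutative quotient of the slice algebra.
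\end{corollary}

\begin{corollary}\label{C}
If $\A/J$ has Gelfand--Kirillov dimension $2$, then $\Frac(\A/J)$ is the algebra of $n\times n$ matrices over the first Weyl skew field.
\end{corollary}

We do not determine the Goldie rank when $\ZZ$ is not split. In that case we only obtain the divisibility in (i).

\subsection{}
To bound $\rk J$ from below one has to construct an $\A/J$-module of small multiplicity. We obtain it by deforming a splitting bundle of $\ZZ$ and taking global sections. If the boundary of $\L$ has codimension at least $4$, then this is possible by a vanishing argument of the kind used in \cite{Lo3,Lo5}. In codimension $2$ the deformation is obstructed, and when it exists it may have no sections at all. The following result, proved as Proposition~\ref{rank1}, removes the local difficulty.

\begin{theorem}\label{D}
Let $\S$ be a flat one-parameter formal deformation of the endomorphism algebra of a vector bundle on the punctured spectrum of a complete Kleinian singularity. Suppose that $\S$ is generated by its global sections as an $\O$-module modulo the parameter, in the sense of condition {\rm (S1)} below. After extracting a root of the parameter, $\S$ has a globally generated module of rank one whose endomorphism ring is a flat deformation of the whole singularity.
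\end{theorem}

In Section~3 we prove this and single out one such module by a dominance condition. In Section~4 we use its uniqueness to glue the local modules along the leaves of codimension $2$.

Several ideas come from earlier work. The maximal order argument in Section~2 is close to the one used by Ardakov \cite{Ar} for Iwasawa algebras. Theorem~\ref{D} is a noncommutative analogue of Gabber's purity theorem in dimension $3$ \cite{Ga}, and the idea of enlarging a bundle until its cohomology is small compared with its rank is, to our recollection, also Gabber's. The reflections in Section~3 are those of Crawley-Boevey and Holland \cite{CBH}, and formula (\ref{adhm}) is a local form of the dimension formula for the quiver varieties in \cite{BGK}.

\section{\bf The Azumaya algebra of a primitive ideal}

\subsection{}\label{2.1}
Put $B:=\A/J$. By \cite[Thms.~2.3 and 2.5]{Ka}, the variety $X$ has finitely many symplectic leaves, and the normalisation of the closure of any leaf has symplectic singularities. By \cite[Thm.~2.1]{Gi}, the zero locus of $\gr J$ is the closure of one leaf $\L$. The boundary of $\L$ has codimension at least $2$.

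The vector fields $\{a,\cdot\}$ with $a\in A$ span the tangent spaces of every leaf. Hence an ideal stable under these fields cannot vanish on a nonempty proper subset of a leaf and nowhere else on it. We call a coherent sheaf on $\L$ {\it Hamiltonian} if all these fields lift to it. Such a sheaf is locally free, because its Fitting ideals are stable.

For a finitely generated $B$-module $M$ let $\mult M$ be the length of $\gr M$ at the generic point of $\L$. This does not depend on the good filtration and is additive. It vanishes on $B/Bb$ for regular $b\in B$, hence on all torsion modules. Therefore
\begin{equation}\label{mult}
\mult M\,=\,\rho(M)\cdot\mult B/\rk J,
\end{equation}
where $\rho(M)$ is the length of $\Frac B\otimes_BM$.

\subsection{}\label{2.2}
Let $\A_h$ and $B_h$ be the Rees algebras of $\A$ and $B$. Given a root $t$ of $h$, say $h=t^q$, we write $\A_t$ and $B_t$ for the extended algebras, rescale all degrees so that $\deg t=1$, and put $m:=dq$.

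\begin{prop}\label{refilt}
For a suitable $t$ there is a graded algebra $B_t\subseteq\sB\subseteq B[t^{\pm1}]$, finitely generated as a $B_t$-module, such that $[\A_t,\sB]\subseteq t^m\sB$ and the following holds. The $A$-module $\sB/t\sB$ is a torsion-free $\CC[\overline\L]$-module, and its restriction to $\L$ is the direct image of an Azumaya algebra $\ZZ$ on a connected finite \'etale cover $U\to\L$.
\end{prop}

\begin{proof}
(a) In this proof all ideals and modules are graded, and completeness, simplicity and chain conditions are meant in the graded sense. Invert in each $B_h/h^kB_h$ the homogeneous elements of $\A_h$ whose symbols do not vanish on $\L$, and let $\sR_0$ be the inverse limit. This ring is $h$-flat and complete, and $\sR_0/h\sR_0$ is Artinian. Hence $\sR_0[h^{-1}]$ is Artinian. Let $\sQ$ be a simple quotient of it, and let $\sR_1$ be the image of $\sR_0$ in $\sQ$. By (\ref{mult}), every nonzero ideal of $B$ contains an element whose symbol does not vanish on $\L$. So $B[h^{\pm1}]$ embeds into every nonzero graded ring to which $\sR_0[h^{-1}]$ maps.

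Call a subring $\sR\subset\sQ$ a {\it stable order} if $\sR_1\subseteq\sR\subseteq h^{-c}\sR_1$ for some $c$ and $[\A_h,\sR]\subseteq h^d\sR$. We claim that maximal stable orders exist. Let $\sR_\infty$ be the union of an ascending chain. If $\sR_\infty$ lies in no $h^{-c}\sR_1$, then none of the ideals $h^k\sR_\infty\cap\sR_1$ lies in $h\sR_1$. These ideals are closed and all $\sR_1/h^j\sR_1$ are Artinian, so their intersection is nonzero. Then $\bigcap_kh^k\sR_\infty$ is a nonzero ideal of $\sQ$. Hence $h^{-1}$ lies in some member of the chain, which is absurd. Thus the chain is bounded, and it stops because $\sR_1$ is Noetherian.

\smallskip\noindent
(b) Let $\sR$ be a maximal stable order. Its maximal ideals correspond to the minimal primes of $\sR/h\sR$, so they are stable under the derivations $h^{-d}\ad a$, $a\in\A_h$. By maximality, the left and the right order of each of them equal $\sR$.

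Let $\p$ be the annihilator of a simple submodule of the right module $h^{-1}\sR/\sR$. The conditions $x\p\subseteq\sR$, $\p x\p\subseteq\p$ and $\p x\subseteq\sR$ on $x\in\sQ$ are equivalent, and they define a bimodule $\p^{-1}\supsetneq\sR$. Neither $\p^{-1}\p$ nor $\p\p^{-1}$ can equal $\p$. So $\p$ is invertible. If $\p$ were not the radical, it would contain a nonzero idempotent. Then all powers of $\p$ would contain a fixed power of $h$, and two of them would coincide, which is impossible. It follows that $\p$ is the only maximal ideal and that $h\sR=\p^q$ for some $q$.

Put $t^q=h$ and $\sR':=\bigoplus_{i=0}^{q-1}\p^it^{-i}$. Then $\sR'/t\sR'=\bigoplus_i\p^i/\p^{i+1}$ is strongly $\Z/q$-graded over $\sR/\p$, and so is semisimple by Maschke's theorem. Its central idempotents lift to central idempotents of $\sR'$. Passing to a direct factor, we may assume that $\sR'/t\sR'$ is simple. We still have $[\A_t,\sR']\subseteq t^m\sR'$.

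\smallskip\noindent
(c) Set $\sB:=B[t^{\pm1}]\cap\sR'$, and let $Z_c$ be the image of $t^{-c}B_t\cap\sR'$ in $\sR'/t\sR'$. Each $Z_c$ is a finitely generated torsion-free $\CC[\overline\L]$-module, and its restriction to $\L$ is Hamiltonian. For $c\gg0$ it has full rank in $\sR'/t\sR'$. By (\ref{2.1}), these $Z_c$ all restrict to the same vector bundle $\ZZ$ on $\L$, and $\ZZ$ is a sheaf of algebras. The cokernel of its trace form is Hamiltonian and generically zero, hence zero. So $\ZZ$ is Azumaya over its centre, which is \'etale over $\L$ and integral.

Finally, $\sB/t\sB=\bigcup_cZ_c$ is contained in the finitely generated $A$-module $\Gamma(\L,\ZZ)$. As $\bigcap_kt^k\sB=0$, the grading of $\sB$ is bounded below, and $\sB$ is finitely generated over $B_t$.
\end{proof}

We are free to replace $t$ by a further root, and we always take $m$ even. Let $\nu$ be the degree of $U\to\L$ and let $n^2$ be the rank of $\ZZ$ over $U$. Then $\mult B=\nu n^2$.

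\begin{proof}[Proof of Theorem~\ref{A}(i)]
Let $I$ be a uniform left ideal of $B$. By (\ref{mult}), $\mult I=\nu n^2/\rk J$. On the other hand, $\mult I$ is the rank over $\L$ of the reduction of $I[t^{\pm1}]\cap\sB$ modulo $t$. This reduction gives a left ideal of $\ZZ$, so its rank is a multiple of $\nu n\ind\ZZ$.
\end{proof}

\subsection{}\label{2.3}
Let $x$ be a point of a leaf $\L'\subseteq\overline\L$ with coordinates in a field $K\supseteq\CC$, and let $\k$ be the algebraic closure of $K$. Denote by $\widehat\A$ and $\widehat\sB$ the completions of $\A_t\otimes\k$ and $\sB\otimes\k$ at $x$. By the formal Darboux theorem, $\widehat\A$ contains elements $z_1,\dots,z_{2s}$, defined over $K$, which reduce to coordinates on $\L'$ and satisfy $[z_i,z_j]=t^m\omega_{ij}$ for the standard symplectic matrix $(\omega_{ij})$; compare \cite[Thm.~2.3]{Ka} and \cite[Sect.~2.3]{Lo2}. The commuting derivations $t^{-m}\ad z_i$ act as partial derivatives. Taylor's formula therefore gives
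$$\widehat\A=\A'[[z]],\qquad\widehat\sB=\sB'[[z]],$$
where $\A'$ and $\sB'$ are the centralisers of the $z_i$. The algebra $\A'$ is the {\it slice algebra} of $\L'$.

If $\L'=\L$ and $K=\CC$, then $\sB'$ is a flat deformation of $\Mat_n(\CC)^\nu$. So the quotient of $\A'[t^{-1}]$ defined by $J$ is $\sB'[t^{-1}]\cong\Mat_n(\CC((t)))^\nu$. This is the description of $n$ given in the Introduction.

\begin{rem}\label{indep}
After extracting a common root of $t$, two choices of $\sB$ localise at the generic point of $\L$ to maximal orders in the same simple Artinian ring. Such orders are Morita equivalent. So $U$ and the Brauer class of $\ZZ$ depend only on $J$. For $U(\g)$, the sheaf constructed in \cite[Sect.~3]{LP} gives an order of this kind, and its reduction has index $d_V$ by \cite[Thm.~2.1]{LP}. We shall not use this remark in the proofs.
\end{rem}

\subsection{}\label{2.4}
An element of $\sB/t^k\sB$ which is central modulo $t$ is ad-nilpotent and can be inverted. In this way $\sB/t^k\sB$ localises to a sheaf of algebras $\S_k$ on $U$ with $\S_1=\ZZ$. Put $\S:=\varprojlim\S_k$. The same construction applies to $\widehat\sB$ and $\sB'$.

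A {\it bundle} over such a sheaf is a locally projective, finitely generated left module $P$. It has {\it rank} $r$ if $P/tP$ has rank $rn$ over $\O$. Endomorphisms will act on the right. A {\it lift} of a derivation $D$ of $\S$ to $P$ is an additive map $\nabla$ such that $\nabla(sp)=D(s)p+s\nabla(p)$. Lifts exist locally, and two lifts differ by an endomorphism.

\begin{lemma}\label{bracket}
Let $P$ be a bundle of rank one. Then all commutators in $\cEnd P$ are divisible by $t^m$, and they induce the Poisson bracket of $\O_U$. The same is true over the localisations of $\widehat\sB$ and $\sB'$.
\end{lemma}

\begin{proof}
Any $a\in\A_t$ is central modulo $t^m$. So, locally, it acts on $P/t^mP$ as some $\phi_a\in\cEnd P$ does. Then
\begin{equation}\label{nabla}
\nabla_a(p):=t^{-m}(ap-p\phi_a)
\end{equation}
is a lift of $t^{-m}\ad a$. Since $a$ commutes with every $\phi\in\cEnd P$, we get $[\phi_a,\phi]\equiv t^m\{a,\phi\}$ modulo $t^{m+1}$. The first nonzero term of the commutator is a biderivation of $\O_U$. As $U$ is \'etale over $\L$, it is determined by its values on $A$, and the lemma follows. In the other two cases use $\widehat\A$ and $\A'$ in place of $\A_t$.
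\end{proof}

\section{\bf Deformations of a punctured Kleinian singularity}

\subsection{}\label{3.1}
Let $\k$ be the algebraic closure of a finitely generated extension of $\CC$. Let $\Gamma\subset{\rm SL}_2(\k)$ be finite, possibly trivial. Put $R:=\k[[x_1,x_2]]^\Gamma$, with maximal ideal $\m$ and punctured spectrum $\Sigma$.

We recall some facts from \cite{Au} and \cite{CBH}. There are finitely many indecomposable vector bundles $G_i$ on $\Sigma$. They are indexed by the vertex set $I$ of the McKay graph, with $G_0=\O$ and $\rk G_i=\delta_i$. The ring $\Pi:=\End(\bigoplus_iG_i)$ is the completed preprojective algebra, and it has global dimension $2$. The projective resolution of the simple module $S_i$ comes from the almost split sequence
\begin{equation}\label{AR}
0\to G_i\to\textstyle\bigoplus_{j\sim i}G_j\to G_i\to0.
\end{equation}
We write $C$ for the affine Cartan matrix. If $\Gamma$ is trivial, then $I=\{0\}$ and $C=0$.

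A {\it flat sheaf} is a $t$-adically complete, $t$-torsion-free sheaf $\H$ of $\k[[t]]$-modules on $\Sigma$ such that $\H_0:=\H/t\H$ is a vector bundle. Maps of flat sheaves are required to be $\O$-linear modulo $t$. We compute cohomology from a cover of $\Sigma$ by two affine sets. Define
$$\ell(\H):=\dim{\rm Coker}\big(H^0(\H)\to H^0(\H_0)\big)=\dim{\rm Ker}\big(t\colon H^1(\H)\to H^1(\H)\big).$$

\begin{lemma}\label{ell}
{\rm (i)} If $\ell(\H)<\infty$, then the $t$-torsion $T$ of $H^1(\H)$ has finite length, and its image in $H^1(\H_0)$ has dimension $\ell(\H)$.

{\rm (ii)} Let $0\to\F\to\G\to\F'\to0$ be an exact sequence of flat sheaves. Let $L$ be the image of the connecting map $H^0(\F')\to H^1(\F)$, and let $\varepsilon$ be the dimension of the image of $H^0(\F'_0)\to H^1(\F_0)$. Suppose either that $\ell(\G)<\infty$, or that $\ell(\F),\ell(\F')<\infty$ and $L$ is torsion. Then all terms of the following formula are finite, and
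$$\ell(\G)=\ell(\F)+\ell(\F')-\varepsilon+\rk_{\k[[t]]}L.$$
\end{lemma}

\begin{proof}
(i) The module $H^1(\H)$ is the cokernel of a map of complete modules, so it has no nonzero $t$-divisible submodule. As $T$ has finite dimensional socle, it has finite length. Since $H^1(\H)/T$ is torsion-free, $T/tT$ embeds into $H^1(\H_0)$.

(ii) The number $\varepsilon$ is finite because $H^1(\F_0)$ is $\m$-torsion. If $\ell(\G)<\infty$, then the image of $H^0(\G)$ has finite codimension in $H^0(\F'_0)$. Hence $\ell(\F')$ and $\dim L/tL$ are finite, and $L$ is finitely generated by completeness. In the other case $L$ has finite length by (i).

Let $N$ be the image of $H^0(\G)$ in $H^0(\F')$ and let $N_0$ be the image of $H^0(\G_0)$ in $H^0(\F_0')$. Call $\dim{\rm Coker}-\dim{\rm Ker}$ the index of a map. The map $N/tN\to H^0(\F')/tH^0(\F')$ has index $\rk L$. So $N/tN\to N_0$ has index $\rk L+\ell(\F')-\varepsilon$. Now apply the snake lemma to the map from the reduction of $0\to H^0(\F)\to H^0(\G)\to N\to0$ to $0\to H^0(\F_0)\to H^0(\G_0)\to N_0\to0$.
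\end{proof}

\subsection{}\label{3.2}
Fix a flat sheaf of algebras $\S$ on $\Sigma$ such that
\begin{itemize}
\item[(S1)] $\S_0=\cEnd F$ for a vector bundle $F$, and $\ell(\S)<\infty$.
\end{itemize}
For an $\S$-bundle $P$ put $\bar P:=\cHom_{\S_0}(F,P/tP)$. This is a vector bundle of the same rank as $P$. Call $P$ {\it algebraic} if $\ell(P)<\infty$. By Lemma~\ref{ell}, this means that $P$ is a quotient of some $\S^a$. If $P$ and $P'$ are algebraic, then the same lemma shows that
$$\ell(P,P'):=\ell(\cHom(P,P'))$$
is finite. Call an algebraic bundle $P$ {\it tight} if $\ell(P,P)=0$. Then $\End P$ is a flat deformation of $\End\bar P$. Write $P\preceq P'$ if some $t^c\,{\rm id}_P$ factors through a direct sum of copies of $P'$.

A {\it derivation} will mean a $\CC$-linear derivation $D$ which preserves $\k$ and satisfies $Dt\in\CC t$.

\begin{lemma}\label{lift}
Suppose that $P$ is tight and $P\preceq P'$. Then every derivation of $\S$ which lifts to $P'$ lifts to $P$.
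\end{lemma}

\begin{proof}
The obstruction to lifting $D$ lies in $H^1(\cEnd P)$, which is torsion-free. Composing a lift to $P'$ with the two maps which factor $t^c\,{\rm id}_P$, we obtain a lift of $t^cD$. So the obstruction is killed by $t^c$.
\end{proof}

\begin{prop}\label{amplify}
There exists a nonzero tight bundle $Q$ with $Q\preceq\S$.
\end{prop}

\begin{proof}
(a) Let $P$ be algebraic and put $\ell:=\ell(P,P)$. We shall construct an algebraic bundle $P'\preceq P$ such that
\begin{equation}\label{three}
\rk P'=2\rk P,\qquad\ell(P',P')\le3\ell.
\end{equation}
Let $T$ be the torsion of $\Ext^1(P,P)=H^1(\cEnd P)$. Its image $\bar T$ in $\Ext^1(\bar P,\bar P)$ has dimension $\ell$. For $\xi\in\bar T$ and a vector bundle $G$ consider the map
$$\mu_\xi\colon\Hom(G,\bar P)\to\Ext^1(G,\bar P),\qquad\phi\mapsto\phi^*\xi.$$
It has finite rank and depends linearly on $\xi$. Choose $\eta\in\bar T$ at which this rank is maximal for each of the finitely many $G_i$. Then
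\begin{equation}\label{generic}
\mu_\xi({\rm Ker}\,\mu_\eta)\subseteq{\rm Im}\,\mu_\eta
\end{equation}
for all $\xi\in\bar T$ and all $G$. Lift $\eta$ to $T$ and let
$$0\to P\stackrel{\iota}{\to}P'\stackrel{\pi}{\to}P\to0$$
be the corresponding extension. It splits after inverting $t$, so $P'$ is algebraic and $P'\preceq P$.

Apply (\ref{generic}) with $G=\bar P'$. Then $\pi\in{\rm Ker}\,\mu_\eta$ and ${\rm Im}\,\mu_\eta={\rm Ker}\,\iota_*$. Hence $\iota_*\pi^*\xi=0$ for all $\xi\in\bar T$.

Let $\F\cong\cEnd P$ be the subsheaf of $\cEnd P'$ consisting of the maps which factor through both $\pi$ and $\iota$. We have just shown that $\bar T$ lies in the kernel of $H^1(\F_0)\to H^1(\cEnd\bar P')$. So $\varepsilon\ge\ell$ for this subsheaf. The quotient $\F'$ is an iterated extension of three copies of $\cEnd P$, and all these extensions split after inverting $t$. By Lemma~\ref{ell}, $\ell(\F')\le3\ell$ and $\ell(P',P')\le\ell+3\ell-\ell$. This proves (\ref{three}).

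\smallskip\noindent
(b) Iterate this construction, starting from $\S$. After $k$ steps we obtain a bundle $P$ with $\ell:=\ell(P,P)\le3^k\ell(\S)$, and some $G_i$ occurs in $\bar P$ with multiplicity $N\ge2^k/|\Gamma|$. Choose $k$ so large that $\ell<N^2/4$.

Let $E$ be the image of $\End P$ in $\End\bar P$, a subalgebra of codimension $\ell$. Its image in the quotient $\Mat_N(\k)$ of $\End\bar P$ has codimension at most $\ell$. Let $r$ be the largest dimension of a composition factor of the $E$-module $\k^N$. Counting the entries of block triangular matrices gives $\ell\ge N(N-r)/2$. Hence $r>N/2$ and $r^2>\ell$.

A subalgebra of finite codimension contains a two-sided ideal of finite codimension, so $E$ contains some $\m^c\End\bar P$. Therefore idempotents lift from the semisimple quotient of $E$ to $E$, and from there to $\End P$. It follows that $P$ has a direct summand $Q^r$ with $Q\ne0$. As $r^2\ell(Q,Q)\le\ell<r^2$, the bundle $Q$ is tight.
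\end{proof}

\subsection{}\label{3.3}
We now pass from $Q$ to a bundle of rank one.

\begin{prop}\label{rank1}
After replacing $t$ by a root, there is a tight bundle $P$ with $\bar P\cong\O$ to which all derivations of $\S$ lift.
\end{prop}

\begin{proof}
(a) Let $Q$ be as in Proposition~\ref{amplify}. Put $\Lambda:=\End Q$ and $\Lambda_0:=\End\bar Q$, and consider the $\Lambda_0$-module $M:=\Hom(\bar Q,\O)$. We first show that
\begin{equation}\label{equal}
\dim\Ext^1_{\Lambda_0}(M,M)=\dim\Ext^2_{\Lambda_0}(M,M)<\infty.
\end{equation}
The functor $\Hom(\bar Q,\cdot)$ identifies the vector bundles on $\Sigma$ with the maximal Cohen--Macaulay $\Lambda_0$-modules. The stable homomorphism spaces between the indecomposable ones are the spaces $e_i(\Pi/\Pi e\Pi)e_j$, where $e$ is the sum of the $e_i$ for which $G_i$ occurs in $\bar Q$. Since $\Pi$ has an anti-automorphism fixing all $e_i$, the function $\dim\underline\Hom$ is symmetric in its two arguments.

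The trace pairing makes $\Lambda_0$ a symmetric $R$-order, and it is Azumaya on $\Sigma$. In dimension $2$, Auslander--Reiten duality for such orders reads $\Ext^1(M_1,M_2)\cong\underline\Hom(M_2,M_1)^*$; see \cite[Sect.~3]{IW}. If $M'$ is a syzygy of $M$, then
$$\Ext^1(M,M)=\underline\Hom(M',M),\qquad\Ext^2(M,M)\cong\underline\Hom(M,M')^*,$$
and (\ref{equal}) follows.

\smallskip\noindent
(b) Consider the deformations of $M$ to modules over $\Lambda\otimes_{\k[[t]]}S$ which are flat over $S$, where $S$ runs through the Artinian local $\k[[t]]$-algebras. By Schlessinger's theorem \cite{Sch}, this functor has a hull $\mathsf D$. The tangent space is $\Ext^1(M,M)$ and the obstructions lie in $\Ext^2(M,M)$. So (\ref{equal}) gives
$$\mathsf D=\k[[t,y_1,\dots,y_b]]/(f_1,\dots,f_b),\qquad\dim\mathsf D\ge1.$$

We claim that $\mathsf D/t\mathsf D$ is Artinian. Otherwise there is a nonconstant arc $\mathsf D/t\mathsf D\to\k[[s]]$. Let $M_s$ be the corresponding $\Lambda_0[[s]]$-module. The leading term of the arc is a nonzero element of $\Ext^1(M,M)$, so the projection $M_s\to M$ has no $\Lambda_0$-linear section. On the other hand, $M_s$ is reflexive over $R[[s]]$, so it is obtained by applying $\Hom(\bar Q,\cdot)$ to a reflexive $R[[s]]$-module of rank one. The class groups of $R[[s]]$ and $R$ both equal the character group of $\Gamma$. Hence $M_s\cong M[[s]]$, a contradiction.

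Thus $\mathsf D$ is finite over $\k[[t]]$ and has dimension $1$. After extracting a root of $t$ it has a $\k[[t]]$-point, and so $M$ lifts to a $t$-flat $\Lambda$-module $\widetilde M$. Put $P:=Q\otimes_\Lambda\widetilde M$. A free resolution of $\widetilde M$ gives a complex of sums of copies of $Q$ whose reduction resolves $\O$ on $\Sigma$. Therefore $P$ is an algebraic bundle with $\bar P=\O$.

\smallskip\noindent
(c) There are only finitely many isomorphism classes of pairs consisting of a lift of $M$ over $\k[[t]]$ and an identification of its reduction with $M$. The group ${\rm Aut}\,M=R^\times$ acts on this finite set, and it acts trivially because it is divisible. So every unit of $R$ lifts to an endomorphism of $\widetilde M$. Hence $P$ is tight.

Let $D$ be a derivation of $\S$. By Lemma~\ref{lift} it lifts to $Q$, and so it acts on $\Lambda$. Twisting $\widetilde M[[s]]$ by $\exp(sD)$ gives a deformation of $M$ over $\k[[t,s]]$. It is induced by a $\k[[t]]$-algebra map $\mathsf D\to\k[[t,s]]$, which takes values in $\k[[t]]$ since $\mathsf D$ is finite. The twisted module is therefore isomorphic to $\widetilde M[[s]]$. Differentiating an isomorphism at $s=0$ we lift $D$ to $\widetilde M$, and hence to $P$.
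\end{proof}

\subsection{}\label{3.4}
The bundle just constructed is not unique. In order to single out one of them we assume from now on that
\begin{itemize}
\item[(S2)] for every bundle $P$ of rank one, the commutators in $\cEnd P$ are divisible by $t^m$ and induce the standard bracket of $R$;
\item[(S3)] $\S$ has a $\k$-linear derivation $\theta$ with $\theta t=t$, and every $\CC$-linear derivation of $\k$ extends to a derivation of $\S$ which kills $t$.
\end{itemize}

For $\lambda\in\k^I$ with $\lambda\cdot\delta=1$ let $\Pi^\lambda$ be the deformed preprojective algebra of \cite{CBH}. Let $H^\lambda$ be its completed Rees algebra, in which the arrows have degree $m/2$ and satisfy $\sum[a,a^*]=t^m\lambda$. This is a flat deformation of $\Pi$. Put $O^\lambda:=e_0H^\lambda e_0$. Let $W$ be the Weyl group generated by the reflections $s_i$ with $i\ne0$.

We use the following result of Losev \cite[Sect.~3]{Lo4}. The filtered quantisations of $\k[x_1,x_2]^\Gamma$ are the algebras $e_0\Pi^\lambda e_0$, and two of them are isomorphic as quantisations exactly when the parameters are $W$-conjugate. A graded Poisson automorphism of $\k[x_1,x_2]^\Gamma$ comes from the normaliser of $\Gamma$ in ${\rm SL}_2$. Hence a filtered isomorphism $e_0\Pi^\lambda e_0\cong e_0\Pi^{\lambda'}e_0$ forces
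\begin{equation}\label{orbit}
\lambda\in W\tau\lambda'\quad\mbox{for a diagram automorphism $\tau$ fixing }0.
\end{equation}

\begin{lemma}\label{CBH}
{\rm (i)} Every $\k[[t]]$-linear derivation of $O^\lambda$ has the form $t^{-m}\ad a$.

{\rm (ii)} If $O^\lambda\cong O^{\lambda'}$ as $\k[[t]]$-algebras, then {\rm (\ref{orbit})} holds.

{\rm (iii)} If $P$ is as in Proposition~\ref{rank1}, then $\End P\cong O^\lambda$ for some $\lambda\in\CC^I$.
\end{lemma}

\begin{proof}
(i) The reduction of such a derivation is a Poisson derivation of $R$. It is Hamiltonian by the Poincar\'e lemma for $\k[[x_1,x_2]]$. Subtract a lift, divide by $t$ and iterate.

(ii) We may assume that $\Gamma\ne1$. Identify the two algebras. By (i), their grading derivations differ by some $t^{-m}\ad a$. Automorphisms of $R$ lift to $\k[[x_1,x_2]]$, so the two Euler fields on $R$ agree to first order. Since $R$ contains no linear forms, we can take $a$ to be a sum of terms of degree $>m$. Then the two gradings define the same descending filtration. Passing to the associated graded algebras gives a graded isomorphism, and (\ref{orbit}) follows.

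(iii) The derivation $\theta$ acts on $\End P$. By (S2), its reduction differs from $m/2$ times the Euler field by a Poisson derivation. After subtracting some $t^{-m}\ad a$ we may assume that the difference is zero. The generalised eigenspaces of $\theta$ then exhibit $\End P$ as the completed Rees algebra of a filtered quantisation. So $\End P\cong O^\lambda$ with $\lambda\in\k^I$.

Let $\partial$ be a $\CC$-linear derivation of $\k$. It extends to $O^\lambda$ and kills $t$. Taking the component of degree $0$, we may assume that the extension is homogeneous. Its exponential is a filtered isomorphism, over $\k[[s]]$, between the algebras with parameters $\lambda$ and $\exp(s\partial)\lambda$. Applying (\ref{orbit}) over the algebraic closure of $\k((s))$ we get $\partial\lambda=0$. As $\partial$ is arbitrary, $\lambda\in\CC^I$.
\end{proof}

\subsection{}\label{3.5}
A {\it system of weight} $\lambda\in\CC^I$ is an algebraic bundle $Q=\bigoplus_{i\in I}Q_i$ with $\bar Q_i\cong G_i$, together with a right action of $H^\lambda$ which induces an isomorphism $\Pi\to\End\bar Q$ and has $Q_i=Qe_i$. Such a $Q$ is tight, and $\End Q=H^\lambda$.

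If $P$ and $\lambda$ are as in Lemma~\ref{CBH}(iii), then $P\otimes_{O^\lambda}e_0H^\lambda$ is a system, and all derivations of $\S$ lift to it. Indeed, by Lemma~\ref{CBH}(i), a derivation of $O^\lambda$ is the sum of a derivation of the coefficients, a multiple of the grading derivation and some $t^{-m}\ad a$. The first two clearly lift to $e_0H^\lambda$. The third lifts by formula (\ref{nabla}), because $H^\lambda/t^mH^\lambda=\Pi[t]/(t^m)$ and $R$ is the centre of $\Pi$.

Suppose that $\Gamma\ne1$ and $\lambda_i\ne0$. The arrows give maps $Q_i\to\bigoplus_{j\sim i}Q_j\to Q_i$ with composite $\lambda_it^m$, which reduce to (\ref{AR}). Replace $Q_i$ by the kernel $Q_i'$ of the second map. The new arrows are the inclusion of $Q_i'$ and the composite in the opposite order minus $\lambda_it^m$. By the computation in \cite[Thm.~5.1]{CBH} they satisfy the relations of $H^{s_i\lambda}$, and modulo $t$ they agree with the old arrows. We thus obtain a system of weight $s_i\lambda$, the {\it reflection} of $Q$ at $i$. Since $Q'_i\preceq Q$, Lemma~\ref{lift} shows that derivations which lift to $Q$ lift to its reflection.

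Now let $P$ be any algebraic bundle with $\bar P\cong\O$. Put
$$v_i:=\ell(Q_i,P),\qquad u:=\epsilon_0-Cv,$$
where the $\epsilon_i$ form the standard basis of $\Z^I$.

\begin{lemma}\label{vectors}
{\rm (i)} Reflection at $i$ replaces $v$ by $v+u_i\epsilon_i$.

{\rm (ii)} If $u_i<0$, then $\lambda_i\ne0$.

{\rm (iii)} We have
\begin{equation}\label{adhm}
\ell(P,P)=v_0+u\cdot v.
\end{equation}
\end{lemma}

\begin{proof}
For (i), apply $\cHom(\cdot,P)$ to $0\to Q_i'\to\bigoplus_{j\sim i}Q_j\to Q_i\to0$ and use Lemma~\ref{ell}. Here $L$ is torsion. Since (\ref{AR}) is almost split, $\varepsilon=1$ if $i=0$ and $\varepsilon=0$ otherwise.

Put $H:=H^\lambda$ and $N:=\Hom(Q,P)$. Then $N/tN$ is a submodule of $\Pi e_0$, and the quotient has dimension vector $v$. So $N$ has a projective resolution of length at most one, and its class in $K_0(H)=\Z^I$ is $u$. This resolution comes from an exact sequence
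\begin{equation}\label{res}
0\to Q^1\to Q^0\to P\to0,
\end{equation}
where $Q^0$ and $Q^1$ are direct sums of copies of the $Q_i$.

Since $\ell(P,Q)<\infty$, we can embed $P$ into some $Q^{\oplus a}$ so that the quotient is an algebraic bundle, and then do the same with the quotient. Hence $N$ is a second syzygy. The ring $H[t^{-1}]$ has global dimension at most $2$, because $\Pi$ does. Therefore $N[t^{-1}]$ is projective.

If $\lambda_i=0$, then $S_i((t))$ is an $H[t^{-1}]$-module and $u_i=\dim\Hom(N[t^{-1}],S_i((t)))\ge0$. This proves (ii).

For (iii), apply $\cHom(\cdot,P)$ to (\ref{res}). In Lemma~\ref{ell} we then have $L=\Ext^1_H(N,N)$, which is torsion, and
$$\varepsilon=\dim\Ext^1_\Pi(N/tN,\Pi e_0)=\dim\Ext^2_\Pi\big(\Pi e_0/(N/tN),\Pi e_0\big)=v_0.$$
So $\ell(P,P)=\ell(Q^0,P)-\ell(Q^1,P)+v_0=u\cdot v+v_0$.
\end{proof}

\subsection{}\label{3.6}
Order $\CC$ lexicographically by real and imaginary parts. Call $\lambda\in\CC^I$ {\it dominant} if all $\lambda_i\ge0$.

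\begin{theorem}\label{local}
Assume {\rm (S1)--(S3)}. After replacing $t$ by a root, there is, up to isomorphism, exactly one tight bundle $P$ such that $\bar P\cong\O$ and $\End P\cong O^\lambda$ for a dominant $\lambda\in\CC^I$. All derivations of $\S$ lift to $P$.
\end{theorem}

\begin{proof}
(a) Start with the system constructed in (\ref{3.5}), and reflect at negative coordinates of the weight for as long as there are any. Since $\lambda\cdot\delta=1$, only finitely many positive roots $\alpha$ satisfy $\lambda\cdot\alpha<0$, and each step lowers their number. We end with a system $Q$ of dominant weight $\lambda$ to which all derivations lift. The bundle $Q_0$ has the required properties.

\smallskip\noindent
(b) Let $P$ be another such bundle, with dominant parameter $\lambda'$, and let $v$ be its vector with respect to $Q$. Note that $v_0=0$ implies $P\cong Q_0$, because an isomorphism $\bar Q_0\to\bar P$ then lifts. If $\Gamma=1$, then (\ref{adhm}) reads $0=2v_0$ and we are done. So let $\Gamma\ne1$.

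As long as some $u_i$ is negative, reflect at $i$. By Lemma~\ref{vectors} this is allowed and lowers $\sum_jv_j$. When the process stops, (\ref{adhm}) gives $v_0=0$. So the new system has $0$th term $P$, and by Lemma~\ref{CBH}(ii) its weight lies in $W\tau\lambda'$. Further reflections at negative coordinates $i\ne0$ do not change the $0$th term, and they bring the weight to $\tau\lambda'$. The vector of $P$ with respect to this last system is zero.

Let $w$ be the product of all the reflections used, an element of the affine Weyl group. Both $\lambda$ and $w\lambda=\tau\lambda'$ are dominant. Let $\alpha$ be a positive real root. If $\lambda\cdot\alpha>0$, then $w\alpha$ is positive by dominance. If $\lambda\cdot\alpha=0$, then $\alpha$ stays positive at every step, because we only reflect at nonzero coordinates. Hence $w=1$.

The substitutions $v\mapsto v+u_i\epsilon_i$ define an action of the affine Weyl group, namely its action on the weights $\Lambda_0-\sum_jv_j\alpha_j$ of level one. So the original vector $v$ is zero as well, and $P\cong Q_0$.
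\end{proof}

\section{\bf Modules of minimal multiplicity}

\subsection{}\label{4.1}
We return to the setting of Section~2 and assume that $\ZZ$ splits and $\dim\L>0$; for $\dim\L=0$ there is nothing to prove.

The ring $\sR'/t\sR'$ is a matrix ring over a graded division ring. The latter is a domain, so it must be commutative. The saturation of a minimal graded left ideal is therefore a graded reflexive $\ZZ$-module $F$ of rank $n$ over $\O_U$. As $U$ is smooth, $F$ is locally free and $\ZZ=\cEnd F$.

The variety $Y$ is a finite cover of the normalisation of $\overline\L$, \'etale in codimension one. By (\ref{2.1}) it has rational Gorenstein singularities, and in particular it is Cohen--Macaulay. Let $Y^1\subseteq Y$ be the preimage of the union of the leaves of codimension at most $2$ in $\overline\L$. Its complement has codimension at least $4$. Hence
\begin{equation}\label{vanish}
H^0(Y^1,\O)=\CC[Y],\qquad H^1(Y^1,\O)=H^2(Y^1,\O)=0.
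\end{equation}

\subsection{}\label{4.2}
Let $\L'$ be a leaf of codimension $2$ in $\overline\L$, and put $K:=\CC(\L')$. Apply (\ref{2.3}) to the generic point $x\in\L'(K)$. The derivations $\{z_i,\cdot\}$ extend to $Y$. So the completed local ring of $Y_\k$ at a point above $x$ has the form $R[[z]]$, where $R$ is a rational Gorenstein surface singularity, that is, a Kleinian singularity. By the equivariant Darboux theorem, we may take its bracket to be standard. Let $\widehat U$ be the preimage of $U$ in the union of the spectra of these finitely many local rings.

Localising $\sB'$ gives a sheaf of algebras on each of the punctured surfaces $z=0$. It satisfies (S1) by Proposition~\ref{refilt}, and (S2) by Lemma~\ref{bracket}.

The algebras $\widehat\A$ and $\widehat\sB$ carry the grading derivation $\theta$, and the derivations $\partial$ of $\k$ over $\CC$, which act on coefficients. Let $D$ be one of these and write $Dt=ct$. By the Poincar\'e lemma there is $a\in\widehat\A$ such that $D':=D-t^{-m}\ad a$ multiplies each $z_i$ by $cm/2$. Then $D'$ preserves $\sB'$. This gives (S3).

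Choose $t$ so that Theorem~\ref{local} applies for all leaves $\L'$ and all points above $x$. For a fixed $\L'$, let $M$ be the $\sB'$-module of sections of the resulting bundles on all the surfaces. Let $\widehat P$ be the localisation of the $\widehat\sB$-module $M[[z]]$ to $\widehat U$. It has the following properties.
\begin{itemize}
\item[(P1)] $\widehat P/t\widehat P$ is isomorphic to the pull-back of $F$.
\item[(P2)] Every endomorphism of $\widehat P/t^k\widehat P$ lifts to $\widehat P$.
\item[(P3)] $\sigma^*\widehat P\cong\widehat P$ for all $\sigma\in{\rm Gal}(\k/K)$.
\item[(P4)] The derivations $\theta$, $\partial$ and $t^{-m}\ad a$, $a\in\widehat\A$, lift to $\widehat P$.
\end{itemize}
Indeed, (P1) holds because $R[[z]]$ and $R$ have the same class group. Property (P2) holds because the algebras $O^\lambda[[z]]$ act on $M[[z]]$ on the right, so that every function on $\widehat U$ lifts to an endomorphism. Property (P3) follows from the uniqueness in Theorem~\ref{local}, since the $z_i$ are defined over $K$ and $\lambda\in\CC^I$. As for (P4), the derivations $D'$ lift by Theorem~\ref{local}. The derivation $t^{-m}\ad a$ lifts by (\ref{nabla}), where $\phi_a$ can be chosen globally thanks to (P2).

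\subsection{}\label{4.3}
We now show that the modules $\widehat P$ come from a single module on $U$.

\begin{prop}\label{glue}
There are graded $\S_k$-bundles $P_k$ on $U$, for all $k\ge1$, such that $P_1=F$ and $P_{k+1}/t^kP_{k+1}=P_k$, and such that for every $\L'$ the pull-back of $P_k$ to $\widehat U$ is isomorphic to $\widehat P/t^k\widehat P$. Moreover, every endomorphism of $P_k$ lifts to $P_{k+1}$.
\end{prop}

\begin{proof}
(a) Cover $Y^1$ by preimages $V$ of principal $\CC^\times$-stable open subsets of $X$, each meeting the preimage of at most one $\L'$. Fix a set $V$ which meets the preimage of $\L'$, and put
$$\R(V):=H^1(V\cap U,\O).$$
Let $\R_K$ be the localisation of this module at the generic point of $\L'$, and put $\widehat\R:=H^1(\widehat U,\O)$. As $Y$ is Cohen--Macaulay, we have $\R(V)\subseteq\R_K$. By faithfully flat base change, $\R_K\subseteq\widehat\R$. Also $H^2(V\cap U,\O)=0$, because at each of its points the boundary $V\setminus U$ is cut out set-theoretically by two formal equations.

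We claim that $\R_K$ is the set of elements of $\widehat\R$ which are fixed by ${\rm Gal}(\k/K)$ and killed by all $\partial$. The module $\R_K$ is a union of modules of finite length over the local ring of $X$ at $\L'$. By d\'evissage it is enough to treat the residue field $K$. In that case the claim says that a formal function on $\L'_\k$ at $x$ is the Taylor series of an element of $K$ if and only if it is invariant in this sense, and this is clear.

\smallskip\noindent
(b) Suppose that $P_1,\dots,P_k$ have been constructed; $P_1$ has the required property by (P1). Since $H^2(V\cap U,\O)=0$, there is a graded lift $P'$ of $P_k$ over $V\cap U$. The isomorphism classes of such lifts form a torsor over the component of degree $-k$ of $\R(V)$.

Choose an isomorphism between the pull-back of $P_k$ and $\widehat P/t^k\widehat P$. Then $\widehat P/t^{k+1}\widehat P$ differs from the pull-back of $P'$ by a class $\xi\in\widehat\R$. By (P2), $\xi$ does not depend on the chosen isomorphism. By (P3), it is Galois invariant.

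Let $D$ be one of the derivations in (P4), with $Dt=ct$, and let $\nabla$ be a lift of $D$ to the pull-back of $P_k$. Denote by $o(\nabla)\in\widehat\R$ the obstruction to extending $\nabla$ to the pull-back of $P'$. Changing the transition maps by $1+t^k\xi$ changes this obstruction by $(D+ck)\xi$. By (P2) and (P4), the obstruction vanishes for $\widehat P/t^{k+1}\widehat P$. Therefore
\begin{equation}\label{ob}
(D+ck)\xi=\pm\,o(\nabla).
\end{equation}
The derivations $\partial$ and $\theta$ lift to the pull-back of $P'$, because $P'$ is graded and defined over $\CC$. So $\partial\xi=0$ and $\theta\xi=-k\xi$. By (a), $\xi$ is an element of $\R_K$ of degree $-k$.

\smallskip\noindent
(c) Now take $D=t^{-m}\ad a$ with $a\in\A_t$. Over $V\cap U$ this derivation lifts successively to $P_1,\dots,P_k$. Indeed, each obstruction lies in $\R(V)$, and it vanishes in $\widehat\R$ by (P2) and (P4). For the resulting $\nabla$ we have $o(\nabla)\in\R(V)$. By (\ref{ob}),
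$$\{a,\xi\}\in\R(V)\qquad(a\in A).$$
Consider the ideal of those functions $f$ on the image of $V$ in $X$ for which $f\xi\in\R(V)$. It is stable under all $\{a,\cdot\}$. Its zero locus is contained in $\L'$ and misses the generic point, so it is empty by (\ref{2.1}). Thus $\xi\in\R(V)$.

Changing $P'$ by $\xi$ we obtain a lift over $V\cap U$ with the required pull-back, and this lift is unique up to isomorphism. If $V\subseteq U$, then existence and uniqueness of a lift are clear. The automorphisms of a lift which are trivial modulo $t^k$ form the group $\O(V)_{-k}$. So the obstruction to gluing the local lifts lies in $H^2(Y^1,\O)$, which is zero by (\ref{vanish}). This constructs $P_{k+1}$.

\smallskip\noindent
(d) The obstruction to lifting an endomorphism of $P_k$ over $V\cap U$ lies in $\R(V)$, and it vanishes in $\widehat\R$ by (P2). The local lifts can be glued because $H^1(Y^1,\O)=0$.
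\end{proof}

\subsection{}\label{4.4}
Let $\mathsf M$ be the inverse limit of the graded $\sB$-modules $H^0(U,P_k)$, taken degree by degree. It is $t$-flat, and $\mathsf M/t\mathsf M$ is a submodule of the finitely generated $A$-module $G:=H^0(U,F)$.

\begin{prop}\label{sections}
The $A$-module $\mathsf M/t\mathsf M$ has the same rank as $G$.
\end{prop}

\begin{proof}
(a) Let $I_k\subseteq G$ be the image of $H^0(U,P_k)$. Let $N_k$ be the image of the connecting map $H^0(U,P_k)\to H^1(U,F)$ defined by $P_{k+1}$. The $N_k$ form an ascending chain of finitely generated $A$-modules supported on the boundary, and
$$I_k/I_{k+1}\cong N_k/N_{k-1}.$$
The graded components of $G$ are finite dimensional, so $\mathsf M/t\mathsf M=\bigcap_kI_k$. It is therefore enough to show that the chain $N_k$ stabilises.

Consider the analogous modules for $\widehat P$. On the surfaces $z=0$, Lemma~\ref{ell}(i) shows that $I_k=M/tM$ for $k\gg0$. Expanding \v Cech cochains in powers of $z$, we get $I_k(\widehat P)=(M/tM)[[z]]$ for $k\gg0$. So the chain $N_k(\widehat P)$ stabilises. Let $\mathfrak b$ be the ideal of $Y\setminus U$ in $\CC[Y]$. By Proposition~\ref{glue}, there is an integer $c$ such that, for all $k$, the module $\mathfrak b^cN_k$ vanishes at every point of codimension $2$.

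\smallskip\noindent
(b) Put $E:=H^1(U,F)=H^2_{\mathfrak b}(G)$, and let $E'$ be the submodule of elements vanishing at every point of codimension $2$. Since $G$ is reflexive, $H^0_{\mathfrak b}(G)=H^1_{\mathfrak b}(G)=0$. So the annihilator of $\mathfrak b^j$ in $E$ is the finitely generated module $\Ext^2(\CC[Y]/\mathfrak b^j,G)$. In particular, $E$ has finitely many associated primes. It follows that $E'=H^2_Z(G)$ for a closed set $Z$ of codimension at least $3$.

By Grothendieck's finiteness theorem \cite[VIII.2]{SGA}, the module $H^2_Z(G)$ is finitely generated provided that
$${\rm depth}\,G_y+{\rm codim}\big(Z\cap\overline{\{y\}},\overline{\{y\}}\big)\ge3\qquad(y\notin Z).$$
This holds because $G$ is reflexive. Hence $\{\xi\in E\,|\,\mathfrak b^c\xi\subseteq E'\}$ is finitely generated. By (a) it contains all $N_k$.
\end{proof}

\subsection{}\label{4.5}
We can now finish the proofs of the results stated in the Introduction.

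\begin{proof}[Proof of Theorem~\ref{A}(ii) and (iii)]
If $\rk J=n$, then $\ind\ZZ=1$ by part (i). Conversely, suppose that $\ZZ$ splits, and put $M_J:=\mathsf M/(t-1)\mathsf M$. By Proposition~\ref{sections}, this is a finitely generated $B$-module of multiplicity $\nu n$. Now (\ref{mult}) gives $\rho(M_J)\cdot n=\rk J$. Since $\rk J$ divides $n$, we conclude that $\rho(M_J)=1$ and $\rk J=n$.

Let $\mathsf E$ be the graded inverse limit of the rings $\End P_k$. By Proposition~\ref{glue} it is $t$-flat and $\mathsf E/t\mathsf E=\CC[Y]$. By Lemma~\ref{bracket}, $\A_Y:=\mathsf E/(t-1)\mathsf E$ is a filtered quantisation of $Y$. It acts on $M_J$ on the right. As $\gr M_J$ is a submodule of full rank in $G$, the module $M_J$ is finitely generated and torsion-free of rank $n$ over $\A_Y$. For the same reason it is torsion-free over $B$.

Put $\Delta:=\Frac\A_Y$. An injective endomorphism of a module of finite length is bijective. So both $\Frac B\otimes_BM_J$ and $M_J\otimes_{\A_Y}\Delta$ are $(\Frac B,\Delta)$-bimodules, and they coincide. This bimodule is a simple $\Frac B$-module. Its endomorphism ring is therefore the Goldie field, which thus contains $\Delta$. The bimodule has dimension $n$ over each of these two skew fields. Hence they are equal, and $\Frac B\cong\Mat_n(\Delta)$.
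\end{proof}

\begin{proof}[Proof of Corollaries~\ref{B} and \ref{C}]
The Brauer group of $U$ is a quotient of $H^2(U,{\mathbb Q}/\Z)=\Hom(H_2(U,\Z),{\mathbb Q}/\Z)$. So Corollary~\ref{B} follows from Theorem~\ref{A} and (\ref{2.3}).

If $\dim\L=2$, then $Y\cong\CC^2/\Gamma$ and $U$ is homotopy equivalent to $S^3/\Gamma$. By Poincar\'e duality, $H_2(U,\Z)=0$. By \cite[Sect.~3]{Lo4}, the algebra $\A_Y$ is one of the algebras $e_0\Pi^\lambda e_0$ with $\lambda\cdot\delta=1$. By \cite[Cor.~11.7]{CB}, the skew field of fractions of such an algebra is the first Weyl skew field.
\end{proof}

Our argument uses (\ref{vanish}), and we know no substitute for it when $F$ is replaced by a twisted bundle of higher rank. This leaves the following problem open.

\begin{question}
{\it Is it true that $\rk J=n/\ind\ZZ$ for every primitive ideal of a quantised conical symplectic singularity?}
\end{question}

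\end{document}
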